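\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\longproof#1{{\medskip\noindent {\bf Proof #1. }}}
\def\qed{{\hfill $\square$ \bigskip}}
\def\sL{{\cal L}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}

\begin{document}

\title{A short proof of the Harnack inequality for diffusions with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sL$ be the sum of a uniformly elliptic operator in non-divergence form, a bounded drift and an integral operator with jump kernel $n(x,h)$. We give a short, self-contained proof of Foondun's Harnack inequality for nonnegative $\sL$-harmonic functions, under the original hypotheses. The key estimate is a lower bound on the time the process spends in a set. We obtain it by writing down the area formula for the contact set of a family of paraboloids and integrating over their opening. No support theorem, Krylov estimate, barrier or covering lemma is used. The same bound gives H\"older continuity.
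\end{abstract}

\section{Introduction}

A quantity that fluctuates continuously and is also subject to sudden shocks is naturally modelled by a diffusion with jumps. The generator of such a process has the form
\begin{align}\label{op}
\sL f(x)={}&\frac12\sum_{i,j=1}^d a_{ij}(x)\frac{\partial^2f(x)}{\partial x_i\partial x_j}+\sum_{i=1}^d b_i(x)\frac{\partial f(x)}{\partial x_i}\nonumber\\
&+\int_{\bR^d\setminus\{0\}}\big[f(x+h)-f(x)-1_{(|h|\le1)}h\cdot\nabla f(x)\big]n(x,h)\,dh.
\end{align}
When the coefficients are rough, the basic facts about its harmonic functions are the Harnack inequality and the H\"older estimate. Both were stated by Foondun \cite{Fo}. Our aim is to prove the Harnack inequality of that paper by a much shorter route. We also find how the constant depends on the radius, and we recover the H\"older estimate.

For $n=0$ these results are due to Krylov and Safonov \cite{KS}. Their method was carried over to pure jump processes by Bass and Levin \cite{BL} and by Bass and Kassmann \cite{BK}. The argument in \cite{Fo} is of this type. It combines exit time estimates, Krylov's $L^d$ estimate, a support theorem and a decomposition into cubes. The support theorem in turn needs a stochastic differential equation, Girsanov's theorem and Meyer's construction.

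Recently Chen and Meng \cite{CM} pointed out an error in the proof of that support theorem. Following the same general plan, they prove elliptic and parabolic Harnack inequalities under a scale-invariant comparability condition on the jumps. They also assume that $\sup_x\int_{|h|\le s}|h|^2n(x,dh)\to0$ as $s\to0$, and their constants depend on the rate of convergence. This assumption is absent from \cite{Fo} and we do not need it. For viscosity solutions of second order integro-differential equations, a weak Harnack inequality was proved by Mou \cite{Mou}.

Our proof touches a supersolution $w$ from below by paraboloids of opening $\lambda$ and applies the area formula, as in Cabr\'e \cite{Ca} and Savin \cite{Sa}. The closest earlier argument is that of Mooney \cite{Mo}, who treats the case without jumps; see also \cite{Se}. He avoids covering lemmas by comparing the contact sets for different openings in one fixed ball, and we take this idea from him. His proof of the weak Harnack inequality is an induction on the opening. It uses envelopes of paraboloids, a lemma excluding corners, a barrier, and a dichotomy for a shrinking boundary layer.

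We replace all of these by one integration. The map from contact points to vertices is $x\mapsto x+\lambda^{-1}\nabla w(x)$. If the contact set misses a set $F$, this map has to create volume $|F|$. But a point $x$ creates an appreciable amount of volume only when $\lambda$ is comparable to $|\nabla w(x)|+|D^2w(x)|$. So $F$ can be missed only for boundedly many orders of magnitude of $\lambda$. This is Proposition \ref{key}, which we have not seen elsewhere. It gives a weaker decay rate than \cite{Mo}, but the rate plays no role in the Harnack inequality.

The other ingredients are adaptations of known ones. Lower bounds on occupation times of diffusions go back to Evans \cite{Ev} and Fabes and Stroock \cite{FS}. Inf-convolution and the perturbation of a test function by a bump are standard in the theory of viscosity solutions. Long jumps are handled as in \cite{BL,BK,Fo}. The last step is a form of the growth argument of Landis and of Krylov and Safonov; compare \cite{CS,LPS}. Apart from basic measure theory and martingale theory, we quote only Alexandrov's theorem and the area formula.

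The results are stated in Section 2. Section 3 contains two elementary lemmas and Section 4 the occupation time estimate. Sections 5 and 6 prove the regularity theorem and the Harnack inequality. They are independent of each other.

\section{Statement of results}

We write $B(x,r)$ for open balls and put $B_r=B(0,r)$. The symbol $|\cdot|$ stands for the Euclidean norm, the operator norm of a matrix, or Lebesgue measure. The space $C_b^2$ consists of the $C^2$ functions on $\bR^d$ for which $\|f\|_{C^2}=\|f\|_\infty+\|\nabla f\|_\infty+\|D^2f\|_\infty$ is finite. Unless we say otherwise, the positive constants $c_i$ depend only on $d$ and on the constants $\Lambda_1,\Lambda_2,K$ below. The coefficients of $\sL$ are Borel functions and $n\ge0$.

\begin{assumption}\label{A1}
The matrix $(a_{ij})$ is symmetric, and for some $\Lambda_1,\Lambda_2>0$,
\[
\Lambda_1|y|^2\le\sum_{i,j=1}^da_{ij}(x)y_iy_j\le\Lambda_1^{-1}|y|^2,\qquad \max_i|b_i(x)|\le\Lambda_2,\qquad x,y\in\bR^d.
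\]
\end{assumption}

\begin{assumption}\label{A2}
There are constants $K>0$, $k\ge1$ and $\beta\ge0$ such that:
\begin{enumerate}[(a)]
\item $\int(|h|^2\wedge1)\,n(x,h)\,dh\le K$ for every $x$;
\item whenever $x_0\in\bR^d$, $r\in(0,1]$, $x,y\in B(x_0,r/2)$ and $z\notin B(x_0,r)$,
\[ n(x,z-x)\le k_r\,n(y,z-y),\qquad\text{where }1\le k_r\le kr^{-\beta}.\]
\end{enumerate}
\end{assumption}

Let $(\bP^x,X_t)$ be a strong Markov process associated with $\sL$, with its usual filtration. This means that the paths are right continuous with left limits, that $\bP^x(X_0=x)=1$, and that $f(X_t)-f(X_0)-\int_0^t\sL f(X_s)\,ds$ is a $\bP^x$-local martingale for all $f\in C_b^2$. We need neither continuity of the coefficients nor uniqueness for the martingale problem.

Put $\tau_D=\inf\{t\ge0:X_t\notin D\}$. A bounded Borel function $u$ on $\bR^d$ is \emph{harmonic} in an open set $D$ if $u(X_{t\wedge\tau_D})$ is a $\bP^x$-martingale for every $x\in D$.

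\begin{theorem}\label{holder}
Let Assumptions \ref{A1} and \ref{A2}(a) hold. There are $\alpha\in(0,1)$ and $C$, depending only on $d,\Lambda_1,\Lambda_2,K$, with the following property. If $z_0\in\bR^d$, $R\in(0,1]$, and $u$ is bounded on $\bR^d$ and harmonic in $B(z_0,R)$, then
\[ |u(x)-u(y)|\le C\|u\|_\infty\big(|x-y|/R\big)^\alpha,\qquad x,y\in B(z_0,R/2).\]
\end{theorem}

The next theorem is the main one. It is \cite[Theorem 2.4]{Fo}, with the dependence on $k$ and $R$ made explicit.

\begin{theorem}\label{harnack}
Let Assumptions \ref{A1} and \ref{A2} hold. There is a constant $C$, depending only on $d,\Lambda_1,\Lambda_2,K,\beta$, with the following property. If $z_0\in\bR^d$, $R\in(0,1]$, and $u$ is nonnegative and bounded on $\bR^d$ and harmonic in $B(z_0,R)$, then
\[ u(x)\le CkR^{-\beta}u(y),\qquad x,y\in B(z_0,R/2).\]
\end{theorem}

\begin{remark}\rm
For $\beta=0$ the inequality is scale invariant. The proofs apply unchanged to jump measures $n(x,dh)$ without a density, if Assumption \ref{A2}(b) is read as an inequality between measures on $B(x_0,r)^c$.
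\end{remark}

\section{Some Estimates}

Assumptions \ref{A1} and \ref{A2}(a) are in force from now on. Let $\sL_z$ be the operator \eqref{op} with its coefficients frozen at $z$, so that $\sL f(x)=\sL_xf(x)$. Each $\sL_z$ commutes with translations and annihilates constants.

\begin{lemma}\label{frozen}
Let $f\in C_b^2$ and $x,z\in\bR^d$.
\begin{enumerate}[(a)]
\item $|\sL_zf(x)|\le c_1\|f\|_{C^2}$.
\item If $f\ge0$ on $\bR^d$ and $f(x)=0$, then $\sL_zf(x)\ge\frac12\Lambda_1\Delta f(x)$.
\end{enumerate}
\end{lemma}

\proof By Taylor's formula, the bracket in \eqref{op} is at most $2\|f\|_{C^2}(|h|^2\wedge1)$ in absolute value. This gives (a). In (b) we have $\nabla f(x)=0$ and $D^2f(x)\ge0$, and the bracket equals $f(x+h)\ge0$. \qed

Let $f\in C_b^2$ and $r>0$. By part (a) and integration by parts,
\[e^{-t/r^2}f(X_t)+\int_0^te^{-s/r^2}(r^{-2}f-\sL f)(X_s)\,ds\]
is a bounded martingale. So for every stopping time $\sigma$ we have Dynkin's formula
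\begin{equation}\label{dynkin}
f(y)=\bE^y\Big[e^{-\sigma/r^2}f(X_\sigma)+\int_0^\sigma e^{-s/r^2}(r^{-2}f-\sL f)(X_s)\,ds\Big],
\end{equation}
where the first term is $0$ on $\{\sigma=\infty\}$.

Given a ball $B(x_0,r)$, let $\tau=\tau_{B(x_0,8r)}$ and define
\[
\mu^y(A)=r^{-2}\,\bE^y\int_0^\tau e^{-s/r^2}1_A(X_s)\,ds,\qquad \nu^y(A)=\bE^y\big[e^{-\tau/r^2};X_\tau\in A\big].
\]
We call these the measures \emph{attached to} $B(x_0,r)$. The first is carried by $B(x_0,8r)$. Their sum is a probability measure, namely the law of $X_{T\wedge\tau}$, where $T$ is an independent exponential time with mean $r^2$.

\begin{lemma}\label{mean}
Let $y\in B(x_0,8r)$.
\begin{enumerate}[(a)]
\item If $u$ is harmonic in $D\supset B(x_0,8r)$, then $u(y)=\int u\,d(\mu^y+\nu^y)$.
\item If $H\ge0$ is a Borel function vanishing on $\overline{B(x_0,8r)}$, then
\[\int H\,d\nu^y=r^2\int J_H\,d\mu^y,\qquad\text{where }J_H(\xi)=\int H(z)\,n(\xi,z-\xi)\,dz.\]
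\end{enumerate}
\end{lemma}

\proof (a) We have $\bE^zu(X_{s\wedge\tau_D})=u(z)$ for all $z$ and $s$; this is trivial when $z\notin D$. The strong Markov property at $t\wedge\tau$ therefore gives $u(y)=\bE^yu(X_{t\wedge\tau_D})=\bE^yu(X_{t\wedge\tau})$. Integrate against $r^{-2}e^{-t/r^2}dt$.

(b) Let $V$ be the complement of $\overline{B(x_0,8r)}$. If $H\in C_c^\infty(V)$, then $H=0$ and $\sL H=J_H$ on $B(x_0,8r)$, so the identity is \eqref{dynkin} with $\sigma=\tau$. Each side is the integral of $H$ against a locally finite measure on $V$, so the two measures coincide. \qed

\section{Occupation time theorem}

Both of our theorems come from the following estimate.

\begin{theorem}\label{occ}
Let $r\in(0,1]$ and let $\mu^y$ be attached to $B(x_0,r)$. If $y\in B(x_0,r)$ and $A\subset B(x_0,r)$ is a Borel set with $|A|>0$, then
\[\mu^y(A)\ge c_2\exp(-c_3r^d/|A|).\]
\end{theorem}

We first prove a statement in real analysis. A function $w:\bR^d\to\bR$ is \emph{semiconcave} if $w(x)-\kappa|x|^2$ is concave for some $\kappa\ge0$. We use two classical facts.

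\medskip\noindent\emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vi}. If $w$ is semiconcave, then at almost every $x$ it is differentiable and there is a symmetric matrix $D^2w(x)$ such that
\begin{align*}
w(x+h)&=w(x)+\nabla w(x)\cdot h+\tfrac12h\cdot D^2w(x)h+o(|h|^2),\\
\nabla w(x+h)&=\nabla w(x)+D^2w(x)h+o(|h|).
\end{align*}
The second expansion holds along those $h$ for which $\nabla w(x+h)$ exists.

\medskip\noindent\emph{The area formula} \cite[Section 3.3]{EG}. If $\Gamma\subset\bR^d$ is compact, $\Phi:\Gamma\to\bR^d$ is Lipschitz and $g\ge0$ is Borel, then
\[\int_{\Phi(\Gamma)}g\le\int_\Gamma(g\circ\Phi)\,|\det D\Phi|.\]
Here $D\Phi$ is the derivative relative to $\Gamma$, which exists and is unique almost everywhere on $\Gamma$.

\medskip
Let $w\ge0$ be semiconcave and put $m=\inf_{B_1}w$. For $\lambda>m$, the \emph{contact set} $\Gamma_\lambda$ consists of the points at which $w+\frac\lambda2|\cdot-y|^2$ attains its minimum over $\bR^d$, for some $y\in\overline{B_2}$.

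\begin{lemma}\label{contact}
The set $\Gamma_\lambda$ is a compact subset of $B_6$. At every $x\in\Gamma_\lambda$ the function $w$ is differentiable, $w(x)\le6\lambda$, $|\nabla w(x)|\le4\lambda$, and
\begin{equation}\label{below}
w(x+h)\ge w(x)+\nabla w(x)\cdot h-\tfrac\lambda2|h|^2,\qquad h\in\bR^d.
\end{equation}
The map $\Phi(x)=x+\lambda^{-1}\nabla w(x)$ is Lipschitz on $\Gamma_\lambda$, and $\Phi(\Gamma_\lambda)=\overline{B_2}$.
\end{lemma}

\proof Since $w$ is continuous and nonnegative, each $y\in\overline{B_2}$ has a minimizer $x$, and $\Gamma_\lambda$ is closed. Comparing $x$ with a point of $B_1$ where $w<\lambda$, we get $w(x)+\frac\lambda2|x-y|^2\le\frac{11}2\lambda$. Hence $w(x)\le6\lambda$, $|x-y|<4$ and $x\in B_6$.

By minimality and semiconcavity, there is a vector $\xi$ such that for all $h$,
\[\lambda(y-x)\cdot h-\tfrac\lambda2|h|^2\le w(x+h)-w(x)\le\xi\cdot h+\kappa|h|^2.\]
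This forces $\xi=\lambda(y-x)=\nabla w(x)$, and only the Lipschitz property remains to be shown.

The remainder $E(x,z)=w(z)-w(x)-\nabla w(x)\cdot(z-x)$ satisfies $|E(x,z)|\le(\kappa+\lambda)|z-x|^2$ for $x\in\Gamma_\lambda$. For $x,x'\in\Gamma_\lambda$ and $|h|=|x-x'|$ we therefore have
\begin{align*}
(\nabla w(x')-\nabla w(x))\cdot h&=E(x,x'+h)-E(x,x')-E(x',x'+h)\\
&\le6(\kappa+\lambda)|x-x'|^2.
\end{align*}
Maximizing over $h$ finishes the proof. \qed

\begin{proposition}\label{key}
Let $F\subset B_1$ be a Borel set with $|F|>0$ and let $N\ge1$. Suppose that for every $\lambda>m$,
\begin{equation}\label{hyp}
1_F(x)+|D^2w(x)|\le N\lambda\qquad\text{for almost every }x\in\Gamma_\lambda.
\end{equation}
Then $m\ge N^{-1}\exp(-C/|F|)$, where $C$ depends only on $d$ and $N$.
\end{proposition}

\proof We may assume that $m<1/N$. Put
\[g(x)=1\wedge(2-|x|)^+,\qquad\Theta=|\nabla w|+|D^2w|,\qquad M=N+4.\]
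Note that $\Theta$ does not depend on $\lambda$. Let $m<\lambda<1/N$. Almost everywhere on $\Gamma_\lambda$ we have $\Theta\le M\lambda$ and $D\Phi=I+\lambda^{-1}D^2w$. Since $g$ is $1$-Lipschitz, it follows that
\[(g\circ\Phi)\,|\det D\Phi|\le(g+\Theta/\lambda)(1+\Theta/\lambda)^d\le g+C_0\Theta/\lambda\]
there, with $C_0=C_0(d,N)$. The area formula gives
\[\int_{\bR^d}g\le\int_{\Gamma_\lambda}g+\frac{C_0}\lambda\int_{\Gamma_\lambda}\Theta.\]
Now $g=1$ on $F$, and $|F\cap\Gamma_\lambda|=0$ by \eqref{hyp}, because $N\lambda<1$. Hence
\[|F|\le\int_{\Gamma_\lambda^c}g\le\frac{C_0}\lambda\int_{B_6}\Theta\,1_{(0<\Theta\le M\lambda)}\,dx.\]
Integrating against $d\lambda/\lambda$ and using Tonelli's theorem, we obtain
\[|F|\int_m^{1/N}\frac{d\lambda}\lambda\le C_0\int_{B_6\cap\{\Theta>0\}}\Theta\int_{\Theta/M}^\infty\frac{d\lambda}{\lambda^2}\,dx\le C_0M|B_6|.\]
This is the assertion. \qed

\longproof{of Theorem \ref{occ}}
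We will use only the strong Markov property, \eqref{dynkin}, Lemma \ref{frozen}, and the fact that the linear operators $\sL_z$ commute with translations and annihilate constants. All of this is inherited by the process $(X_{r^2t}-x_0)/r$. Indeed, its frozen operators send $f$ to $r^2(\sL_zf_r)(x_0+r\,\cdot)$, where $f_r=f((\cdot-x_0)/r)$, and $r^2\|f_r\|_{C^2}\le\|f\|_{C^2}$. So we may take $x_0=0$ and $r=1$. By inner regularity we may take $A$ to be a compact set $F$.

Fix $\epsilon\in(0,1)$ and define
\begin{gather*}
G=\{z:{\rm dist}(z,F)<2\epsilon\},\qquad v(y)=\mu^y(G),\\
w(x)=\inf_{h\in\bR^d}\big[v(x+h)+\epsilon^{-2}|h|^2\big].
\end{gather*}
Then $0\le w\le v\le1$, and the infimum may be restricted to $|h|<\epsilon$. The function $w$ is semiconcave, because $w(x)-\epsilon^{-2}|x|^2$ is an infimum of affine functions. We will verify \eqref{hyp} with $N$ depending only on $d,\Lambda_1,\Lambda_2,K$. Proposition \ref{key} then gives $\mu^y(G)\ge w(y)\ge c_2e^{-c_3/|F|}$ for $y\in B_1$, and the theorem follows on letting $\epsilon\downarrow0$.

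\medskip\noindent\emph{Step 1.} We claim that if $\phi\in C_c^\infty(\bR^d)$, $\phi\le w$, and $\phi(x)=w(x)$ at some $x\in B_6$, then
\begin{equation}\label{visc}
1_F(x)+\inf_z\sL_z\phi(x)\le w(x).
\end{equation}
Suppose not. By Lemma \ref{frozen}(a) applied to $\phi(\cdot+h)-\phi$, the functions $\sL_z\phi$ are continuous, uniformly in $z$. So there are $\eta>0$ and a ball $U$ with center $x$ and radius less than $\epsilon$ such that $\phi-\sL_z\phi\le1_F(x)-\eta$ on $U$ for all $z$. Add to $\phi$ a small smooth bump supported in $U$ and positive at $x$. By Lemma \ref{frozen}(a) again, we obtain a function $\psi$ with
\[\psi(x)>w(x),\qquad\psi\le w\ \text{ off }U,\qquad\psi-\sL_z\psi\le1_F(x)\ \text{ on }U\text{ for all }z.\]
For $|h|<\epsilon$ put $\psi_h=\psi(\cdot-h)-\epsilon^{-2}|h|^2$. Off $U+h$ we have $\psi_h\le v$, by the definition of $w$. On $U+h$ we have $\psi_h-\sL\psi_h\le1_F(x)\le1_G$. Let $\sigma=\tau_{U+h}$, and note that $U+h\subset B_8$. By \eqref{dynkin} and the strong Markov property,
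\[\psi_h(x+h)\le\bE^{x+h}\Big[e^{-\sigma}v(X_\sigma)+\int_0^\sigma e^{-s}1_G(X_s)\,ds\Big]=v(x+h).\]
Thus $\psi(x)\le v(x+h)+\epsilon^{-2}|h|^2$ whenever $|h|<\epsilon$. This contradicts $\psi(x)>w(x)$, and \eqref{visc} is proved.

\medskip\noindent\emph{Step 2.} Let $\lambda>m$ and let $x\in\Gamma_\lambda$ be a point where $D^2w(x)$ exists. The matrix $W=D^2w(x)+\lambda I$ is nonnegative definite by \eqref{below}. Put
\[P(h)=w(x)+\nabla w(x)\cdot h-\lambda|h|^2,\qquad Q(h)=\tfrac12h\cdot Wh.\]
By \eqref{below}, $P(h)\le w(x+h)$ for all $h$. Moreover $w(x+h)-P(h)-Q(h)=\frac\lambda2|h|^2+o(|h|^2)$, so this difference is nonnegative on $B_\rho$ for some $\rho\in(0,1/2)$. Fix once and for all $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and define
\[\phi(x+h)=\chi(h)P(h)+\chi(h/\rho)Q(h).\]
Then $\phi(x)=w(x)$, and $\phi\le w$ everywhere because $w\ge0$.

By Lemma \ref{contact}, the first summand has $C^2$ norm at most $c_4\lambda$. The second is nonnegative and vanishes at $h=0$. The two parts of Lemma \ref{frozen} therefore give $\sL_z\phi(x)\ge-c_1c_4\lambda+\frac12\Lambda_1\,{\rm tr}\,W$ for all $z$. Inserting this in \eqref{visc} and using $w(x)\le6\lambda$, we find
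\[1_F(x)+\tfrac12\Lambda_1\,{\rm tr}\,W\le(c_1c_4+6)\lambda.\]
Since $|D^2w(x)|\le{\rm tr}\,W+\lambda$, this proves \eqref{hyp}. \qed

We will only need the following special case.

\begin{corollary}\label{delta}
There is $\delta\in(0,1)$, depending only on $d,\Lambda_1,\Lambda_2,K$, such that in the setting of Theorem \ref{occ} we have $\mu^y(A)\ge\delta$ whenever $|A|\ge2^{-d}|B(x_0,r)|$.
\end{corollary}

\section{The Regularity Theorem}

This section is not used in the proof of the Harnack inequality.

\longproof{of Theorem \ref{holder}}
Choose $L\ge16$ with $4KL^{-2}\le\delta/4$, and define $\alpha\in(0,1)$ by $L^\alpha(1-\delta/4)=1$. Fix $x\in B(z_0,R/2)$. Let $\omega(s)$ be the oscillation of $u$ on $B(x,s)$, and put $S=2\|u\|_\infty(L/R)^\alpha$. It is enough to prove that
\begin{equation}\label{osc}
\omega(s)\le S(s\wedge R)^\alpha
\end{equation}
for all $s>0$. This is clear for $s\ge R/L$. By induction it suffices to prove it for $s=r\le R/L$, assuming it for all $s\ge Lr$.

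Let $M=\sup_{B(x,Lr)}u$. Replacing $u$ by $-u$ if necessary, we may assume that $u\le M-\omega(Lr)/2$ on at least half of $B(x,r)$. We use the measures attached to $B(x,r)$, and we put $H=(u-M)^+$. By Lemma \ref{mean} and Corollary \ref{delta},
\[u(y)\le M-\frac\delta2\,\omega(Lr)+r^2\sup_{B(x,8r)}J_H,\qquad y\in B(x,r).\]
If $\xi\in B(x,8r)$ and $H(\xi+h)>0$, then $2|h|\ge Lr$ and $\xi+h\in B(x,2|h|)$. Hence
\[H(\xi+h)\le\omega(2|h|)\le S\big(2(|h|\wedge1)\big)^\alpha\le4S(Lr)^{\alpha-2}(|h|^2\wedge1).\]
It follows that $r^2J_H(\xi)\le4KL^{-2}S(Lr)^\alpha$. Since $u\ge M-\omega(Lr)$ on $B(x,r)$, we conclude that
\[\omega(r)\le(1-\delta/2+\delta/4)\,S(Lr)^\alpha=Sr^\alpha.\]
This completes the induction. \qed

\section{Proof of the Harnack Inequality}

\longproof{of Theorem \ref{harnack}}
Fix $y\in B(z_0,R/2)$, and put $D'=B(z_0,3R/4)$ and $r_0=R/64$. Throughout, $x\in D'$ and $0<r\le r_0$, so that $B(x,16r)\subset B(z_0,R)$. The measures $\mu,\nu$ are those attached to $B(x,r)$, and we write $m(x,r)=\inf_{B(x,r)}u$.

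Let $A\subset B(x,r)$ be a Borel set with $|A|\ge2^{-d}|B(x,r)|$. For $z\in B(x,r)$, Lemma \ref{mean}(a) and Corollary \ref{delta} give $u(z)\ge\int u\,d\mu^z\ge\delta\inf_Au$. Thus
\begin{equation}\label{inf}
\inf_Au\le\delta^{-1}m(x,r).
\end{equation}

\medskip\noindent\emph{Step 1: the infimum over a small ball.} If $|x'-x|\le r/2$, then \eqref{inf} with $A=B(x',r/2)$ gives
\[m(x',r)\le m(x',r/2)\le\delta^{-1}m(x,r).\]
The segment from $y$ to $x$ lies in $D'$ and splits into $160$ pieces of length at most $r_0/2$. So $m(x,r_0)\le\delta^{-160}u(y)$. Now halve the radius repeatedly, keeping the center fixed. With $p=\log_2(1/\delta)$ we get
\begin{equation}\label{small}
m(x,r)\le\delta^{-161}(r_0/r)^p\,u(y).
\end{equation}

\medskip\noindent\emph{Step 2: an upper bound at the center.} Let $H=u1_{B(x,16r)^c}$. By Lemma \ref{mean} and Corollary \ref{delta}, every $z\in B(x,r)$ satisfies
\[u(z)\ge\int H\,d\nu^z=r^2\int J_H\,d\mu^z\ge\delta r^2\inf_{B(x,8r)}J_H.\]
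By Assumption \ref{A2}(b), the supremum of $J_H$ on $B(x,8r)$ is at most $k_{16r}$ times its infimum there. Therefore
\begin{equation}\label{tail}
\int H\,d\nu^x\le r^2\sup_{B(x,8r)}J_H\le k_{16r}\,\delta^{-1}m(x,r).
\end{equation}

Let $\ell$ be a median of $u$ on $B(x,r)$, so that each of the sets $\{u\ge\ell\}$ and $\{u\le\ell\}$ fills at least half of this ball. Applying \eqref{inf} to the first set gives $\ell\le\delta^{-1}m(x,r)$. By Corollary \ref{delta}, the second set has $\mu^x$-measure at least $\delta$. Since $\mu^x+\nu^x$ is a probability measure, Lemma \ref{mean}(a) yields
\[u(x)\le\ell+(1-\delta)\sup_{B(x,16r)}u+\int H\,d\nu^x.\]
Put $q=p+\beta$. From \eqref{small}, \eqref{tail} and $1+k_{16r}\le2kr^{-\beta}$ we obtain
\begin{equation}\label{growth}
u(x)\le(1-\delta)\sup_{B(x,16r)}u+c_5\,kR^pr^{-q}u(y).
\end{equation}

\medskip\noindent\emph{Step 3: absorbing the supremum.} Let $\rho(x)=3R/4-|x-z_0|$ and $S=\sup_{D'}\rho^qu$. This is finite because $u$ is bounded. Choose $\theta\in(0,1/3]$, depending only on $\delta$ and $q$, such that
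\[(1-\delta)(1-\theta)^{-q}\le1-\delta/2.\]
For $x\in D'$ apply \eqref{growth} with $r=\theta\rho(x)/16\le r_0$. On $B(x,16r)$ we have $\rho\ge(1-\theta)\rho(x)$, so
\[\rho(x)^qu(x)\le(1-\delta/2)S+c_5(16/\theta)^qkR^pu(y).\]
Taking the supremum over $x$ gives $S\le2\delta^{-1}c_5(16/\theta)^qkR^pu(y)$. Finally, $\rho\ge R/4$ on $B(z_0,R/2)$. For $x$ in this ball we therefore have
\[u(x)\le(4/R)^qS\le CkR^{-\beta}u(y),\]
with $C=2\delta^{-1}c_5(64/\theta)^q$. \qed

\end{document}
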